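# Stable Non-Minimal M-flation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-minimal M-flation was proposed as a way to inflate with $N\lesssim100$ D3-branes instead of $10^4$–$10^5$. We derive the exact linear equation for its scalar spectators and find that the proposed plateau is a ridge: for $\xi\ge1$, a mode has squared mass at most $-12\xi H^2$ on all but the last 1.3 e-folds. We then show that the same operators support stable few-brane inflation when the bare squared Planck mass is negative and the observed one is induced by the fuzzy sphere. In this regime no scalar spectator grows during the roll, and the irreducible fuzzy sphere is the only Minkowski vacuum. The spectral index covers the range $0.965$–$0.980$, with $r=0.0035$–$0.0053$, and $N=70$ requires $\xi\simeq100$. We also prove that the trajectory is a nonlinear attractor for homogeneous matrix configurations, with an explicit basin, decay rate and lower bound on the number of e-folds. The price is a tuning of the bare Planck mass to about one part in $10^4$.

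## 1 Introduction

In matrix inflation the inflatons are three $N\times N$ Hermitian matrices, describing transverse positions of a stack of D3-branes in a flux background [2, 3]. The branes polarize into a fuzzy sphere [4], whose radius drives inflation. The quartic coupling of the radius falls as $N^{-3}$, so the observed amplitude of perturbations can be obtained from a bare coupling of order one. With minimal coupling to gravity this takes $10^4$–$10^5$ branes, whose backreaction is hard to control.

Ashoorioon and Rezazadeh [1] added the term $\frac12\xi R\,\mathrm{Tr}\,\Phi_i\Phi_i$. They found that $\xi$ of a few hundred lowers $N$ below 100, and they argued that the resulting plateau is a local attractor. In their large-$\xi$ limit, $n_s$ lies between $0.963$ and $0.969$ for 50 to 60 e-folds. The data have since moved. Planck, SPT, ACT and BICEP/Keck give $n_s=0.9682\pm0.0032$ and $r<0.034$, and adding DESI gives $n_s=0.9728\pm0.0029$ [5].

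Stability is the more serious issue. Multifield models with non-minimal couplings generically have both ridges and valleys [6], and the Jordan-frame masses alone do not tell them apart. We will see that the plateau of [1] is a ridge, so its few-brane solutions are not viable. We then construct solutions that are. They keep the reduction in $N$, reach both measured values of $n_s$, and attract nearby solutions beyond linear order. To our knowledge they are the first stable few-brane solutions of non-minimal M-flation.

Our single-field ingredients have precedents. Non-minimal inflation with a large vacuum expectation value was studied in [7]. The coupling $1+\xi(\phi^2-v^2)$ and its Starobinsky-like regime were studied in [8], and the related induced-gravity models and their high cutoff in [9]. Our correction to the plateau has the same leading form as an $R^3$ term [10], which is known to raise $n_s$ for one sign of its coefficient [11]. The new results concern the full matrix dynamics.

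Section 2 reviews the model, and section 3 derives the instability. Section 4 introduces the stable regime and its predictions. Sections 5 and 6 prove linear and nonlinear stability, and section 7 discusses the cutoff. The matrix estimates are proved in the appendix. As in [1], we work with the classical bosonic action.

## 2 Non-$\mathbb M$-flation: a Review

### 2.1 Background Dynamics

For triples of Hermitian matrices, let $\langle X,Y\rangle=\sum_i\mathrm{Tr}\,X_iY_i$ and $B(X)_k=-\frac i2\epsilon_{kij}[X_i,X_j]$. The action is

$$S=\int d^4x\sqrt{-g}\Big[\tfrac12FR-\tfrac12|D_\mu\Phi|^2-V-\tfrac14\mathrm{Tr}\,\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}\Big],\qquad F=M_0^2+\xi|\Phi|^2, \tag{2.1}$$

with $\xi>0$. The supergravity relation among the couplings of [1, 3] makes the potential a square:

$$V=\frac\lambda2|B(\Phi)-c\,\Phi|^2,\qquad m^2=\lambda c^2 .$$

Let $J$ be the irreducible $N$-dimensional representation of $su(2)$. Then $B(J)=J$ and $T\equiv|J|^2=N(N^2-1)/4$. In the $SU(2)$ sector, $\Phi=\phi J/\sqrt T$, the potential is

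$$V_0=\frac{\lambda_{\rm eff}}4\phi^2(\phi-\mu)^2,\qquad \lambda_{\rm eff}=\frac{2\lambda}T,\qquad \mu=c\sqrt T,\qquad m^2=\frac{\lambda_{\rm eff}\mu^2}2 .$$

We set the Planck mass measured in the vacuum to one, $F(\mu)=1$, and define

$$\gamma=\xi\mu^2,\qquad x=|\Phi|/\mu,\qquad\delta=x-1 .$$

Then $M_0^2=1-\gamma$ and $F=1+\gamma(x^2-1)$. Ref. [1] sets $M_0=1$ instead. A constant rescaling, which leaves $\xi$ and $\lambda$ unchanged, converts its parameters to $\gamma=\xi\mu^2/(1+\xi\mu^2)$. All of its models therefore have $\gamma<1$.

Write $\Phi=cxY$ with $|Y|^2=T$. In the Einstein frame the potential is $U=V/F^2$, and the field-space metric is

$$d\chi^2+\mathcal R^2\frac{|dY|^2}T,\qquad \mathcal R=\frac{\mu x}{\sqrt F},\qquad\Big(\frac{d\chi}{dx}\Big)^2=\frac{\mu^2F+6\gamma^2x^2}{F^2}. \tag{2.2}$$

Let $U_0=V_0/F^2$, and let $\mathcal N(x)$ be the slow-roll number of e-folds left before inflation ends. Differentiation gives

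$$\frac{d\ln U_0}{dx}=\frac{2P}{x\delta F},\qquad\frac{d\mathcal N}{dx}=\frac{(\mu^2F+6\gamma^2x^2)\,x\delta}{2FP},\qquad P\equiv1+2\delta+\gamma\delta^2. \tag{2.3}$$

Dots, $a$ and $H$ will refer to the Jordan frame. In the Einstein frame the Hubble rate is $H_E$, the energy density is $\rho=3H_E^2$, and $N_e$ counts elapsed e-folds. The two frames are related by

$$b\equiv\dot N_e=\sqrt F H_E,\qquad H=b-\frac{\dot F}{2F}. \tag{2.4}$$

### 2.2 Spectrum of Spectators

Define $(L\Psi)_k=-i\epsilon_{kij}[J_i,\Psi_j]$. This operator is symmetric, and

$$B(sJ+\Psi)=s^2J+sL\Psi+B(\Psi),\qquad\langle\Psi,L\Psi\rangle=2\langle J,B(\Psi)\rangle. \tag{2.5}$$

Its eigenvalues, written $-\omega$, are known [2, 3]:

- $\omega=-2$ is the inflaton direction $J$.
- $\omega=-1$ gives the gauge directions $i[\Lambda,J]$.
- $\omega=-3,\dots,-N$ are the $\alpha$ spectators.
- $\omega=0,\dots,N-1$ are the $\beta$ spectators. The three $\omega=0$ modes are multiples of the identity and move the centre of mass.

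By (2.5), the Hessian of $V$ in the $SU(2)$ sector has eigenvalues

$$M_\omega^2=m^2\big[\omega(\omega-1)x^2+3\omega x+1\big]. \tag{2.6}$$

## 3 Shortcomings of Non-$\mathbb M$-flation

The stability argument in section 5.1 of [1] divides (2.6) by a positive conformal factor that depends on $\phi$ alone. However, $F=M_0^2+\xi(\phi^2+|\Psi|^2)$ also depends on the spectators. This dependence adds $-\xi R$ to every scalar squared mass, and we now include it exactly.

The scalar equation is $D^2\Phi-\nabla V+\xi R\Phi=0$. A spectator is orthogonal to $J$, so it changes neither $F$ nor the stress tensor at first order. It is also orthogonal to the gauge directions, so it does not mix with $A_\mu$. The background and a spectator Fourier mode $\psi$ therefore obey

$$\ddot\phi+3H\dot\phi+V_0'-\xi R\phi=0,\qquad\ddot\psi+3H\dot\psi+\Big(\frac{k^2}{a^2}+M_\omega^2-\xi R\Big)\psi=0 .$$

The curvature drops out of the equation for the angle $\theta=\psi/\phi$. Using $V_0'/\phi=m^2(x-1)(2x-1)$, we obtain

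$$\frac1{a^3x^2}\frac d{dt}\big(a^3x^2\dot\theta\big)+\Big(\frac{k^2}{a^2}+\mathcal M_\omega^2\Big)\theta=0, \tag{3.1}$$

$$\mathcal M_\omega^2=M_\omega^2-\frac{V_0'}\phi=m^2x\,(\omega+1)\big[(\omega-2)x+3\big]. \tag{3.2}$$

No slow-roll approximation has been made. For $N\ge3$, all spectators have $\mathcal M_\omega^2>0$ exactly when

$$\tfrac35<x<\tfrac32 .$$

The centre-of-mass mode turns tachyonic at $x=3/2$, and the five $\omega=1$ modes follow at $x=3$. Removing the trace of the matrices therefore does not stabilize the plateau.

Whether a tachyon matters depends on its size relative to the expansion rate. In slow roll, $b^2=FU_0/3$, so

$$\frac{\mathcal M_0^2}{b^2}=\frac{6F(3-2x)}{\mu^2x\delta^2}. \tag{3.3}$$

Suppose $\gamma\le1$, as in [1]. Then $F\ge\xi\mu^2x^2$. For $x\ge2$ we also have $x(2x-3)\ge2\delta^2$, and hence

$$\mathcal M_0^2\le-12\,\xi\,b^2 . \tag{3.4}$$

Very little inflation occurs below $x=2$. Inserting $F\ge\gamma x^2$, $P\ge2x-1$ and $\mu^2\le1/\xi$ in (2.3) bounds the number of e-folds there by

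$$\Big(6+\frac1\xi\Big)\int_1^2\frac{x(x-1)}{2(2x-1)}\,dx=\frac{4-\ln3}{16}\Big(6+\frac1\xi\Big). \tag{3.5}$$

For $\xi\ge1$ this is less than $1.3$, so (3.4) holds on all but the last 1.3 e-folds. For $\xi=100$, the growth exponent per e-fold is at least $-\frac32+\sqrt{\frac94+12\xi}\simeq33$. Any fluctuation becomes nonlinear almost immediately. This applies to every model in Table 1 of [1].

## 4 The Setup of Shifted Non-$\mathbb M$-flation

The limitation (3.5) comes from the sign of $M_0^2$. Inflation needs $F$ to change by a factor of order 100, and for $M_0^2\ge0$ this cannot happen while $x<3/2$. We therefore take

$$F=1+\xi\big(\mathrm{Tr}\,\Phi_i\Phi_i-\mu^2\big),\qquad\gamma=\xi\mu^2\gg1 . \tag{4.1}$$

No operator has been added to (2.1). The bare term $M_0^2$ is now negative, and the condensate makes the total positive. A one per cent change in the radius is enough for inflation when $\gamma\sim10^4$.

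### 4.1 The Vacuum

The zeros of $V$ are $c$ times the representations of $su(2)$, one for each partition $N=\sum n_a$. They have $x^2=\sum n_a(n_a^2-1)/(4T)$. Among reducible representations, this is largest for $N=(N-1)+1$, where $x^2=(N-2)/(N+1)$. Every reducible zero thus has

$$F\le1-\frac{3\gamma}{N+1}.$$

For $\gamma>(N+1)/3$, all of them lie outside the physical region $F>0$. The boundary $F=0$ contains no zero of $V$, so $U$ diverges there and solutions of finite energy cannot reach it. The irreducible fuzzy sphere is then the only Minkowski vacuum.

### 4.2 Predictions

Define $\nu=F/(\gamma x^2)$. The ratio of the two terms in the kinetic function (2.2) is $\nu/(6\xi)$. This is below $10^{-4}$ in our examples, and we drop it in this subsection only.

The identity $2\gamma x^2\delta=(2x-1)F-P$ splits (2.3) into elementary integrals:

$$\mathcal N=3x+\frac34\Big(3-\frac4\gamma\Big)\ln P-\frac34\ln F+\frac32\Big(1-\frac4\gamma\Big)\sqrt{\gamma-1}\,\arctan\frac{1+\gamma\delta}{\sqrt{\gamma-1}}+\text{const}. \tag{4.2}$$

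The constant is fixed by $\mathcal N=0$ at $\epsilon=1$, where $\gamma\delta\simeq1/\sqrt3$. At first order in slow roll,

$$\epsilon=\frac{P^2}{3\gamma^2x^4\delta^2},\qquad r=16\epsilon,\qquad A_s=\frac{\lambda_{\rm eff}}{\xi^2}\,\frac{\gamma^2x^2\delta^2}{96\pi^2\epsilon F^2}, \tag{4.3}$$

$$n_s-1=-2\epsilon+\frac{d\ln\epsilon}{d\mathcal N}=-2\epsilon+\frac{F}{3\gamma^2x^3\delta}\Big[4(1+\gamma\delta)-\frac{4P}x-\frac{2P}\delta\Big]. \tag{4.4}$$

Table 1 evaluates these formulas at $\mathcal N\simeq55$, with $A_s=2.1\times10^{-9}$ and bare coupling $\lambda=1$.

| $\gamma$ | $\gamma\delta$ | $n_s$ | $r$ | $10^9\lambda_{\rm eff}/\xi^2$ | $\xi$ for $N=70$ | $\xi$ for $N=16$ |
|---|---|---|---|---|---|---|
| $\infty$ | 39.05 | 0.9650 | 0.0035 | 1.78 | 114 | 1050 |
| $2\times10^4$ | 40.0 | 0.9685 | 0.0039 | 1.98 | 109 | 996 |
| $10^4$ | 41.1 | 0.9721 | 0.0043 | 2.18 | 103 | 948 |
| $8\times10^3$ | 41.6 | 0.9739 | 0.0045 | 2.30 | 101 | 923 |
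| $5\times10^3$ | 43.4 | 0.9797 | 0.0053 | 2.68 | 93 | 855 |

*Table 1. Predictions of the shifted model.*

The second row matches the CMB value of $n_s$ in [5], and the third matches the value with DESI. Every row has $x<1.01$, well inside the stable window.

The trend is easy to see for $1\ll F\ll\gamma$. There $F\simeq2\gamma\delta$, $P\simeq1+\gamma\delta^2$ and $\mathcal N\simeq\frac32\sqrt\gamma\arctan(\sqrt\gamma\,\delta)$. With $\vartheta=4\mathcal N/(3\sqrt\gamma)$, the leading behaviour is

$$n_s\simeq1-\frac2{\mathcal N}\,\vartheta\cot\vartheta,\qquad r\simeq\frac{12}{\mathcal N^2}\,\frac{\vartheta^2}{\sin^2\vartheta}.$$

The Starobinsky values are recovered as $\gamma\to\infty$. Finite $\gamma$ raises both observables.

## 5 Isocurvature Spectra in Shifted Non-$\mathbb M$-flation

A positive but time-dependent mass does not by itself exclude growth. For (3.1) we can exclude it with a Sonin-type monotone quantity.

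**Linear stability.** *Let $N\ge2$ and $\gamma\ge2$. Consider an $SU(2)$ background with $H_E>0$, $1\le x<3/2$ and $\dot x\le0$. For every scalar spectator and every $k$, the quantity*

$$\mathcal I=|\theta|^2+\frac{|\dot\theta|^2}{\Omega^2},\qquad\Omega^2=\frac{k^2}{a^2}+\mathcal M_\omega^2,$$

*is non-increasing.*

*Proof.* Equation (3.1) gives

$$\dot{\mathcal I}=-\frac{|\dot\theta|^2}{\Omega^2}\,\frac d{dt}\ln\big(a^6x^4\Omega^2\big).$$

In the stated range $\nu\le4/5$, so (2.4) implies $H\ge|\dot x|/(\nu x)\ge\frac54|\dot x|/x$. Hence $a^4x^4k^2$ is non-decreasing. From (3.2),

$$\frac{d\ln\mathcal M_\omega^2}{d\ln x}=2-\frac3{(\omega-2)x+3}\le\frac72,$$

because the denominator is positive for $\omega\ge0$ and at most $-2$ for $\omega\le-3$. The logarithmic time derivative of $a^6x^4\mathcal M_\omega^2$ is therefore at least $6H-\frac{15}2|\dot x|/x\ge0$. Both terms of $a^6x^4\Omega^2$ are non-decreasing. ∎

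The lightest scalar spectator has $\omega=0$. Since $F\ge2\gamma\delta$, equation (3.3) gives

$$\frac{\mathcal M_\omega^2}{b^2}\ge\frac{12\,\xi\,(3-2x)}{x\delta}.$$

This exceeds $10^3\xi$ at horizon exit in Table 1. All scalar spectators are heavy, so they produce no appreciable isocurvature perturbations on CMB scales. The function $F$ does not involve $A_\mu$, so the vector modes keep the non-negative squared masses found in [3].

## 6 The Nonlinear Attractor

We now allow all $3N^2$ matrix components to move by finite amounts. We consider homogeneous, spatially flat solutions with $H_E>0$ and $A_\mu=0$. Setting $A_\mu=0$ is consistent when $\sum_i[\Phi_i,\dot\Phi_i]=0$, and the evolution preserves this constraint.

Given $Y$, choose among the unitary conjugates of $J$ one that maximizes $\langle Y,J\rangle$, and call it $J$ again. Write

$$Y=sJ+\Psi,\qquad\langle J,\Psi\rangle=0,\qquad d=|\Psi|,\qquad\zeta=sY-J .$$

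The distance $d$ is continuous in $Y$, and $s^2=1-d^2/T$. The vector $\zeta$ is tangent to the sphere $|Y|^2=T$, has length $d$, and points away from $J$.

Set $\Delta=B(Y)-Y$, $p=|\Delta|^2$ and $q=\langle Y,\Delta\rangle$. Since $B(xY)-xY=x(x\Delta+\delta Y)$, the potential is exactly

$$U=\frac{m^2c^2x^2}{2F^2}\big(T\delta^2+u\big),\qquad u=x^2p+2x\delta q. \tag{6.1}$$

We measure departure from the $SU(2)$ sector by the transverse energy

$$\mathcal E=K+W,\qquad K=\tfrac12|\dot Y|^2,\qquad W=\tfrac12m^2u .$$

The basin is defined by

$$\mathcal K=\big\{F>0,\ \ \delta<\gamma^{-1/2},\ \ d<\tfrac12\big\},\qquad U_c=\frac{\lambda_{\rm eff}}{16\xi^2}.$$

Here $U_c$ is the value of $U_0$ at $\delta=\gamma^{-1/2}$.

**Attractor theorem.** *Assume $\gamma\ge4000$, $\xi\ge10$, $N\ge6$ and $N(N^2-1)\le2\gamma^{3/2}$. Let a solution start in $\mathcal K$ with $\rho<U_c$.*

*(a) It stays in $\mathcal K$ and converges to the gauge orbit of the vacuum $\Phi=cJ$.*

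*(b) It inflates whenever $F>6$. On any interval of inflation lasting $\Delta N_e$ e-folds,*

$$\mathcal E_{\rm final}\le1.03\;e^{-3\Delta N_e/5}\,\mathcal E_{\rm initial}.$$

*(c) Suppose it starts at $x_0$ with $F_0>6$, and let $x_6$ be the radius where $F=6$. The number of e-folds before it first reaches $x_6$ is at least*

$$\mathcal N(x_0)-\mathcal N(x_6)-0.71\sqrt{F_0}-0.35\ln\gamma .$$

The hypotheses hold for every entry of Table 1 with finite $\gamma$, and the basin contains the point of horizon exit. For example, when $\gamma=10^4$, every solution in the basin that starts at $x_0=1.006$ inflates for more than 64 e-folds.

The proof uses three inequalities, established in the appendix, which hold on the closure of $\mathcal K$:

$$u\ge0.85\,d^2,\qquad\partial_\zeta u\ge u,\qquad|\partial_xu|\le8u. \tag{6.2}$$

We also use $\nu\le0.032$ and $x\le1.016$ in $\mathcal K$.

### 6.1 Trapping and Convergence

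The energy $\rho$ is non-increasing, so it suffices to show that $U\ge U_c$ on the boundary of $\mathcal K$. By (6.2), $U\ge U_0$. This settles the face $\delta=\gamma^{-1/2}$, and it shows that $U\to\infty$ as $F\to0$.

On the face $d=1/2$, equation (6.1) shows that $U\ge U_c$ is equivalent to

$$\frac{x^2u}T\ge\frac{F^2}{4\gamma^2}-x^2\delta^2=\frac{(1-\gamma\delta^2)(1+4\gamma\delta+3\gamma\delta^2)}{4\gamma^2}.$$

For $\delta<0$ the numerator is at most 1. For $0\le t=\sqrt\gamma\,\delta\le1$ it equals

$$4\sqrt\gamma\,t(1-t^2)+(1-t^2)(1+3t^2)\le\frac{8\sqrt\gamma}{3\sqrt3}+\frac43 .$$

The right side of the required inequality is thus at most $0.4\,\gamma^{-3/2}$. The left side is at least $0.21/T\ge0.42\,\gamma^{-3/2}$. The solution therefore stays in a compact subset of $\mathcal K$, with bounded velocity.

By LaSalle's invariance principle, its limit set consists of critical points of $U$ at rest. The second inequality in (6.2) forces $d=0$ at such a point. Equation (2.3), with $P>0$, then forces $x=1$. This proves (a).

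### 6.2 Decay of the Transverse Energy

Let $\epsilon_H=-d\ln H_E/dN_e=3(1-U/\rho)$. For $x\ge1$,

$$\frac{U_0}{U_c}=\Big(\frac{F-1+\gamma\delta^2}F\Big)^2\ge1-\frac2F,\qquad\text{so}\qquad\epsilon_H\le\frac6F. \tag{6.3}$$

Hence the solution inflates for $F>6$.

The force $\xi R\Phi$ is radial, so the angular equation in the Jordan frame is

$$\ddot Y+\frac{|\dot Y|^2}TY+f\dot Y=-\frac{m^2}2\nabla_Yu,\qquad f=3H+\frac{2\dot x}x, \tag{6.4}$$

where $\nabla_Y$ is the gradient on the sphere. Put $\sigma=\dot F/(2F)$. From (2.2), $|\sigma|\le b\sqrt{\epsilon_H/3}$. We also have

$$\dot x=\nu x\sigma,\qquad f=3b-(3-2\nu)\sigma,\qquad\dot b=b(\sigma-\epsilon_Hb),\qquad\frac{b^2}{m^2}<\frac{F}{24\xi\gamma}.$$

While $\epsilon_H\le1$, these relations give

$$1.26\,b\le f\le4.74\,b,\qquad|\dot x|\le0.02\,b,\qquad|\dot b|\le1.58\,b^2,\qquad b\le0.012\,m. \tag{6.5}$$

Equations (6.2) and (6.4) imply

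$$\dot{\mathcal E}\le-2fK+8|\dot x|W .$$

To obtain decay of $W$ as well, introduce $\Gamma=T-\langle Y,J\rangle$. This is a minimum, over the compact gauge orbit, of smooth functions of time. It is therefore semiconcave, and $\dot\Gamma$ can only jump downward. Differentiating with the optimal $J$ held fixed gives $\dot\Gamma=\langle\dot Y,\zeta\rangle$. In the sense of distributions,

$$\ddot\Gamma\le s|\dot Y|^2-f\dot\Gamma-\frac{m^2}2\partial_\zeta u\le2K-f\dot\Gamma-W .$$

Moreover $|\dot\Gamma|\le|\dot Y|\,d\le1.1\,\mathcal E/m$.

Now set $\mathcal L=\mathcal E+0.9\,b\dot\Gamma$. By (6.5), $|\mathcal L-\mathcal E|\le0.012\,\mathcal E$, and

$$\dot{\mathcal L}\le-b\,(0.72K+0.74W)+0.9\,(|\dot b|+fb)\,|\dot\Gamma|\le-0.64\,b\,\mathcal E\le-0.6\,b\,\mathcal L .$$

Integrating with $b\,dt=dN_e$ proves (b).

### 6.3 The Number of E-folds

Let $y=-d\chi/dN_e$ and $h=d\mathcal N/d\chi=U_0/\partial_\chi U_0$. Explicitly,

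$$h=\sqrt{\frac32}\;\frac{\gamma x^2\delta}P\sqrt{1+\frac\nu{6\xi}} .$$

Since $x^2\le P$ and $2\gamma\delta\le F$, we have $h\le0.613F$. The function $h$ increases on $0<\delta\le\gamma^{-1/2}$, because $\nu$ increases and

$$\frac d{d\delta}\ln\frac{x^2\delta}P=\frac2x+\frac{1-\gamma\delta^2}{\delta P}>0 .$$

The exact radial equation in the Einstein frame is

$$\frac{dy}{dN_e}=-(3-\epsilon_H)y+\frac{\partial_\chi U}{H_E^2}-\frac{\partial_\chi\mathcal R}{\mathcal R}\,\frac{\mathcal R^2}T\Big|\frac{dY}{dN_e}\Big|^2 .$$

By (6.2) and the smallness of $\nu$, the quantity $x^2u/F^2$ does not increase with $x$. Hence $\partial_\chi U\le\partial_\chi U_0\le3H_E^2/h$. Next, $-\partial_\chi\ln\mathcal R\le1/\sqrt6$, and the angular kinetic factor multiplying it is at most $2\epsilon_H$. Finally, $|y|\le\sqrt{2\epsilon_H}\le\sqrt2$ while $F\ge6$.

It follows that $G=\mathcal N-hy/3$ satisfies

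$$\frac{dG}{dN_e}\ge-1-\frac{h\epsilon_H}3\Big(y+\frac2{\sqrt6}\Big)\ge-1-0.744\,h\epsilon_H. \tag{6.6}$$

To integrate the last term, use the increasing variable $\mathcal D=1-\rho/U_c$. By (6.3), $0<\mathcal D\le2/F\le1/3$, so

$$\epsilon_H\,dN_e=\frac{d\mathcal D}{2(1-\mathcal D)}\le\frac34\,d\mathcal D .$$

In $\mathcal K$ we also have $F\le F_c\equiv2+2\sqrt\gamma$. Therefore

$$\int h\epsilon_H\,dN_e\le0.46\int_0^{1/3}\min\Big(F_c,\frac2{\mathcal D}\Big)d\mathcal D=0.92\Big(1+\ln\frac{F_c}6\Big)\le0.46\ln\gamma .$$

Initially $|y|\le\sqrt{12/F_0}$, so $G\ge\mathcal N(x_0)-0.71\sqrt{F_0}$. By (a), the solution reaches $x_6$. On first arrival $y\ge0$, so $G\le\mathcal N(x_6)$. Integrating (6.6) between these two times proves (c). ∎

## 7 UV Cutoff in Shifted Non-$\mathbb M$-flation

With several non-minimally coupled scalars, perturbative unitarity around the origin fails near $M_P/\xi$ [12]. This reflects a field-space curvature of order $\xi^2$ there. The shifted model never visits that region.

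The metric (2.2) has sectional curvatures $-\mathcal R''/\mathcal R$ and $(1-\mathcal R'^2)/\mathcal R^2$, with primes denoting $\chi$ derivatives. Put $\Sigma=F+6\xi\gamma x^2$. Then $\mathcal R'=M_0^2/\sqrt{F\Sigma}$, and

$$K_{\rm rad}=\frac{\xi M_0^2\,[\Sigma+(1+6\xi)F]}{\Sigma^2},\qquad K_{\rm ang}=\frac{\xi\,[M_0^2+(1+6\xi)F]}\Sigma .$$

For $\gamma\ge1$ and $F>0$, we have $-\gamma x^2\le M_0^2\le0$ and $\Sigma\ge(1+6\xi)F$. Thus

$$-\tfrac13\le K_{\rm rad}\le0,\qquad-\tfrac16\le K_{\rm ang}\le\big(\xi+\tfrac16\big)\nu .$$

For the entries of Table 1, the curvature scale $|K|^{-1/2}$ stays above $M_P/4$ from horizon exit to the vacuum. The scale $M_P/\xi$ is absent, as in the induced-gravity models of [9]. This bound concerns field-space curvature only and does not include effects of the number of species.

## 8 Conclusions

The curvature coupling that flattens the potential of matrix inflation also lowers the masses of its scalar spectators. The exact spectrum (3.2) shows that this destabilizes the few-brane solutions of [1]. Taking $\xi\mu^2\sim10^4M_P^2$ moves all of observable inflation into the stable window. The resulting model works with tens of branes, fits current values of $n_s$, has a single Minkowski vacuum, and is a nonlinear attractor in an explicit basin.

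These gains have costs and limits:

- The bare and induced squared Planck masses must cancel to one part in $\gamma$. We have not derived this from a compactification.
- The stable part of the plateau supports finitely many e-folds, so the eternal inflation invoked in [1] does not carry over.
- The nonlinear theorem covers homogeneous solutions with $\rho<U_c$. Inhomogeneous scalar perturbations are controlled only at linear order.
- Loop corrections from the $O(N^2)$ spectators, and preheating, remain to be studied.

A non-polynomial coupling may avoid the tuning. The choice $F=1+\xi\big(\sqrt T\langle\Phi,B(\Phi)\rangle\big)^{2/3}$ agrees with [1] in the $SU(2)$ sector, but its spectator Hessian has an extra factor $-\omega$. The Hessian of $V$ on level sets of $F$ is then

$$M_\omega^2+\omega V_0'/\phi=m^2(\omega+1)(\omega x^2+1),$$

which is positive for all spectators at $x\ge1$. The ridge becomes a valley. We have not carried out the dynamical analysis for this coupling.

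## A Estimates near the $SU(2)$ Sector

We prove (6.2). Since $N\ge6$ and $d\le1/2$, we have $T\ge52.5$, $s\ge0.997$ and

$$(1-s)\sqrt T=\frac{d^2}{(1+s)\sqrt T}\le0.035\,d .$$

Optimality of $J$ makes $\Psi$ orthogonal to the gauge directions, so $\Psi$ contains only spectator modes. Let $Z=(L-1)\Psi$, and mark traceless parts with a prime. The spectrum in section 2.2 gives $|Z|\ge d$ and $|Z'|\ge2|\Psi'|$.

For Hermitian matrices, $\|[A,C]\|^2\le2\|A\|^2\|C\|^2$ in the Frobenius norm. This is the Hermitian case of the Böttcher–Wenzel inequality, and it follows by diagonalizing $A$. Hence

$$|B(\Psi)|=|B(\Psi')|\le\sqrt{\tfrac23}\,|\Psi'|^2\le0.205\,|Z'| .$$

**Bounds on $p$.** By (2.5),

$$\Delta=sZ+B(\Psi)-(1-s)Y. \tag{A.1}$$

The matrices $B(\Psi)$ are traceless. Separating trace and traceless parts therefore gives $|sZ+B(\Psi)|\ge sd$. It follows that

$$|\Delta|\ge0.96\,d,\qquad|\Delta|\ge(0.997-0.205-0.035)|Z|\ge0.75\,|Z|. \tag{A.2}$$

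**Bound on $q$.** Taking the inner product of (A.1) with $Y$ and using (2.5) gives

$$q=\frac{3s}2\langle\Psi,Z\rangle+\langle\Psi,B(\Psi)\rangle+\Big(\frac s2-\frac1{1+s}\Big)d^2 .$$

Thus $|q|\le1.71\,d\,|Z|\le2.4\,p$.

**Derivatives along $\zeta$.** Since $B$ is quadratic, $\partial_\zeta\Delta=2sB(Y)-LY-\zeta$. Eliminating $Z$ with (A.1) gives

$$\partial_\zeta\Delta=\Big(2s-\frac1s\Big)\Delta+\frac{B(\Psi)}s-(1-s)\Big[sJ+\Big(1+\frac1s\Big)\Psi\Big].$$

The last term has norm at most $0.036\,d$. By (A.2),

$$\partial_\zeta p=2\langle\Delta,\partial_\zeta\Delta\rangle\ge2\,(0.99-0.275-0.038)\,p\ge1.35\,p .$$

The cubic form $\langle Y,B(Y)\rangle$ has gradient $3B(Y)$, and $\zeta$ is orthogonal to $Y$. Therefore $|\partial_\zeta q|=3|\langle\Delta,\zeta\rangle|\le3.13\,p$.

**Bounds on $u$.** On the closure of $\mathcal K$ we have $x^2\ge1-1/4000$, $x\le1.016$ and $|2\delta/x|\le0.032$. Since $u=x^2\big[p+(2\delta/x)q\big]$,

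$$0.923\,x^2p\le u\le1.077\,x^2p .$$

Together with (A.2), this gives $u\ge0.85\,d^2$. Finally,

$$\partial_\zeta u\ge(1.35-0.032\times3.13)\,x^2p\ge u,\qquad|\partial_xu|=|2xp+2(2x-1)q|\le7p\le8u .$$

This proves (6.2). ∎
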